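\documentclass[1p]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newproof{pf}{Proof}
\newcommand{\dal}{\operatorname{dal}}

\begin{document}
\title{On boundedness of the colour-blind index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The colour-blind index $\dal(G)$ is the least number of colours in an edge colouring of $G$ in which adjacent vertices can be told apart by the multiplicities of their incident colours alone, with the names of the colours forgotten. Some graphs have no such colouring. In 2013 Kalinowski, Pil\'sniak, Przyby{\l}o and Wo\'zniak conjectured that $\dal(G)$ is bounded by an absolute constant whenever it is defined. We prove this conjecture. We also determine when the index is defined: the only connected exceptions are $K_2$, the odd cycles and an explicit family of cubic graphs. In particular, $\dal(G)$ is defined and bounded for all graphs of minimum degree $\delta\geq 4$. This threshold is best possible, and replaces the previously known $\delta\geq 3462$.
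\end{abstract}

\maketitle

\section{Introduction}

Consider a finite simple graph $G=(V,E)$ with a colouring $c$ of its edges, not necessarily proper. For a vertex $v$, count how many times each colour present at $v$ occurs there, and forget which colour gave which count. The resulting multiset $c^*(v)$ is a partition of the integer $d(v)$, and we call it the \emph{palette} of $v$. The colouring is \emph{colour-blind distinguishing} if $c^*(u)\neq c^*(v)$ for every $uv\in E$. Only edges with $d(u)=d(v)$ can violate this condition. The least number of colours in such a colouring is the \emph{colour-blind index} $\dal(G)$, introduced by Kalinowski, Pil\'sniak, Przyby{\l}o and Wo\'zniak~\cite{KPPW}. It is undefined for some graphs, for instance for $K_2$, $K_4$ and the odd cycles.

If the names of the colours are retained, one obtains the multiset relaxation of the 1-2-3 Conjecture of Karo\'nski, {\L}uczak and Thomason~\cite{KLT}, now a theorem of Keusch~\cite{Keusch}. In that setting isolated edges are the only obstruction. Four colours were shown to suffice by Addario-Berry et al.~\cite{AADR}, and three by Vu\v{c}kovi\'c~\cite{Vuckovic}. Much less has been known about the colour-blind variant. It was conjectured in~\cite{KPPW} that an absolute constant bounds $\dal(G)$ whenever the index is defined. This was confirmed there for complete graphs, regular bipartite graphs, and regular or nearly regular graphs of large degree. Przyby{\l}o~\cite{Przybylo} then proved that $\dal(G)\leq 3$ if $\delta(G)\geq 3462$. Small degrees were studied by Diemunsch et al.~\cite{Diemunsch}, who showed that deciding whether $\dal(G)\leq 2$ is NP-complete, and settled the case of cubic graphs with every vertex in a triangle. They remarked that it is unclear when the index exists, and that all known exceptions have minimum degree at most three. To our knowledge, even the existence of $\dal(G)$ for all $4$-regular graphs has remained open.

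Here we prove the conjecture and solve the existence problem. The next section describes the graphs which turn out to be the only exceptions. The main theorem is stated in Section~\ref{SecMain}. In Section~\ref{SecSmall} we show that $\dal(G)\leq 5\Delta^2$ for all the remaining graphs, where $\Delta$ is the maximum degree. We do so in a stronger form, which is used in Section~\ref{SecProof} to remove the dependence on $\Delta$.

\section{Exceptional Graphs}\label{SecExc}

Let $V_d$ denote the set of vertices of degree $d$ in $G$. A \emph{diamond} is an induced subgraph of $G[V_3]$ isomorphic to $K_4$ minus an edge. Its two non-adjacent vertices are its \emph{tips}. A proper vertex colouring $\tau\colon V_3\to\{1,2,3\}$ of $G[V_3]$ is \emph{admissible} if no tip has colour $1$. The following argument was used in~\cite{Diemunsch} for cycles of diamonds.

\begin{proposition}\label{PropNec}
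If $\dal(G)$ is defined, then $G$ has an admissible colouring, and no component of $G$ is $K_2$ or an odd cycle.
\end{proposition}

\begin{pf}
The last statement holds because the integer $1$ has one partition and the integer $2$ has two. Let $c$ be colour-blind distinguishing, and for $v\in V_3$ let $\tau(v)$ be the number of parts of $c^*(v)$. This number determines $c^*(v)$, so $\tau$ is proper. Consider a diamond with tips $s,t$ and remaining vertices $u,v$. Then $\tau(s)=\tau(t)$. If this value were $1$, we would have $c(su)=c(sv)$ and $c(tu)=c(tv)$, and hence $c^*(u)=c^*(v)$. $\Box$
\end{pf}

Every triangle that meets a diamond is contained in it, so distinct diamonds are disjoint. Let $G^\circ$ be the simple graph obtained from $G[V_3]$ by contracting each diamond to a vertex. Set $L(x)=\{2,3\}$ for the contracted vertices and $L(x)=\{1,2,3\}$ for all the others. Edges leave a diamond only at its tips, and the two tips have the same colour in any proper $3$-colouring. Thus $G$ has an admissible colouring if and only if $G^\circ$ has a proper colouring from the lists $L$. Since $|L(x)|\geq d_{G^\circ}(x)$ for all $x$, the following classical theorem applies; see also~\cite{KSW}.

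\begin{theorem}[Borodin~\cite{Borodin}; Erd\H{o}s, Rubin and Taylor~\cite{ERT}]\label{ThGallai}
Let $H$ be a connected graph with lists satisfying $|L(x)|\geq d_H(x)$ for all $x$. Then $H$ has no proper colouring from these lists if and only if every block $B$ of $H$ is a complete graph or an odd cycle, and can be assigned a set of $\Delta(B)$ colours so that each list $L(x)$ is the disjoint union of the sets assigned to the blocks containing $x$. In particular, $H$ is colourable if $|L(x)|>d_H(x)$ for some $x$.
\end{theorem}

We call a connected cubic graph $G$ \emph{exceptional} if $G=K_4$ or both of the following hold:
\begin{itemize}
\item every block of $G^\circ$ is an edge or an odd cycle;
\item the blocks can be labelled with subsets of $\{1,2,3\}$, of size one for edges and two for cycles, so that for each vertex $x$ the labels of the blocks containing $x$ partition $L(x)$.
\end{itemize}
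The labels are forced, starting from the end-blocks, so exceptional graphs can be recognised in polynomial time. If $G^\circ$ is an odd cycle, we get the odd cycles of diamonds from~\cite{Diemunsch}, but there are other examples. One of them has $18$ vertices: here $G^\circ$ consists of two triangles joined by a bridge, and its four vertices of degree two are contracted diamonds.

\begin{proposition}\label{PropExc}
A connected graph has no admissible colouring if and only if it is exceptional.
\end{proposition}

\begin{pf}
If $G$ is not cubic, then each component of $G[V_3]$ contains a vertex with a neighbour outside $V_3$. Its image $x$ in $G^\circ$ satisfies $|L(x)|>d_{G^\circ}(x)$, so an admissible colouring exists. The graph $K_4$ has none. If $G$ is any other cubic graph, then $G^\circ$ is connected and contains no $K_4$, as contracted vertices have degree at most two. The assertion is then Theorem~\ref{ThGallai}. $\Box$
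\end{pf}

We say that a graph is \emph{feasible} if none of its components is $K_2$, an odd cycle or an exceptional graph. By Propositions~\ref{PropNec} and~\ref{PropExc}, the index is undefined for every graph which is not feasible, and every feasible graph has an admissible colouring.

\section{The Conjecture and Its Resolution}\label{SecMain}

The problem we address was posed as follows.

\begin{conjecture}[\cite{KPPW}]\label{Conj}
There is a constant $K$ such that $\dal(G)\leq K$ for every graph $G$ for which $\dal(G)$ is defined.
\end{conjecture}

Our main result settles it together with the question of existence.

\begin{theorem}\label{ThMain}
Every feasible graph $G$ satisfies $\dal(G)\leq 10^{94}$.
\end{theorem}

\begin{corollary}
Conjecture~\ref{Conj} is true, and $\dal(G)$ is defined if and only if $G$ is feasible.
\end{corollary}

\begin{corollary}
The colour-blind index is defined, and bounded by an absolute constant, for all graphs with $\delta\geq 4$ and for all connected graphs which are not regular.
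\end{corollary}

The exceptional graphs show that $4$ cannot be replaced by $3$ here. We have not tried to optimise the constant, and we do not determine its best value. That value is at least $4$, because all five partitions of $4$ must occur as palettes in $K_5$.

We shall need the following theorem on degree constrained subgraphs from~\cite{ADMRT}, quoted in the form given in~\cite{PrzybyloLI}. Such results were applied to distinguishing neighbours of large degree in, among others,~\cite{AADR,PrzybyloLI}.

\begin{theorem}[Addario-Berry et al.~\cite{ADMRT}]\label{ThDeg}
Let $H$ be a graph, and for each vertex $v$ let
$$a_v^-\in\left[\frac{d_H(v)}{3}-1,\frac{d_H(v)}{2}\right],\qquad a_v^+\in\left[\frac{d_H(v)}{2}-1,\frac{2d_H(v)}{3}\right]$$
be integers. Then $H$ has a spanning subgraph in which the degree of every vertex $v$ belongs to $\{a_v^-,a_v^-+1,a_v^+,a_v^++1\}$.
\end{theorem}

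We write $p(n)$ for the number of partitions of $n$. The partitions $(i,1,\ldots,1)$ and $(2,2,1,\ldots,1)$ show that
\begin{equation}\label{EqP}
p(n)\geq n\ \text{ for } n\geq 1,\qquad p(n)\geq n+1\ \text{ for } n\geq 4.
\end{equation}

We treat vertices of small and large degree separately, reserving colours for different stages, as has been done for proper edge colourings that distinguish neighbours by sets~\cite{Hatami,JoretLochet,KwasnyPrzybylo}. The main difficulty in our setting is that a small vertex may need \emph{equal} colours on some of its edges, and such equalities can propagate through the graph. We first show that they can be confined to small sets of edges.

\section{A Bound Depending on the Maximum Degree}\label{SecSmall}

We shall partition sets of edges into classes called \emph{bundles}, each of which will later receive a single colour. Given such a partition and a vertex $v$, count the edges at $v$ in each bundle. The multiset of those counts which are at least $2$ is the \emph{type} of $v$. We write types as $\emptyset$, $(2)$, $(3)$, $(2,2)$, and so on. Distinct partitions of the same integer remain distinct when their parts equal to $1$ are deleted. Hence, among vertices of equal degree, types carry the same information as palettes.

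A \emph{stub} of $V_d$ is an edge with exactly one end in $V_d$.

\begin{lemma}\label{LemBundles}
Let $G$ be feasible and $d\geq 1$. The edges incident with $V_d$ can be partitioned into bundles so that:
\begin{enumerate}
\item[(i)] every bundle has at most $d+3$ edges;
\item[(ii)] every bundle contains at most one stub of $V_d$;
\item[(iii)] adjacent vertices of $V_d$ have different types.
\end{enumerate}
\end{lemma}

\begin{pf}
Throughout the proof, each edge under consideration which is not explicitly placed in a bundle forms a bundle by itself.

\medskip\noindent\textbf{Degrees $1$ and $2$.}
The set $V_1$ is independent, so there is nothing to do for $d=1$. The graph $G[V_2]$ is bipartite. Choose one side of a bipartition so that it contains no isolated vertex of $G[V_2]$, and for each vertex on this side form a bundle of its two edges. These vertices get type $(2)$, and the other vertices of $V_2$ get type $\emptyset$.

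\medskip\noindent\textbf{Degree $3$.}
Choose an admissible colouring, with colour classes $A_1,A_2,A_3$, which minimises $|A_1|$ and, subject to this, $|A_2|$. Admissibility is preserved by properly recolouring a vertex of $A_1$, and by exchanging colours $2$ and $3$ on a component of $G[A_2\cup A_3]$. Therefore:
\begin{enumerate}
\item[(a)] every vertex of $A_1$ has neighbours in both $A_2$ and $A_3$;
\item[(b)] no component of $G[A_2\cup A_3]$ has more vertices in $A_2$ than in $A_3$.
\end{enumerate}
By (b), every $y\in A_2$ has a neighbour in $A_3$. Call $y$ \emph{tight} if its other two neighbours both lie in $A_1$.

For each $x\in A_1$ start a bundle $B_x$ with the three edges at $x$. If $y\in A_2$ is not tight, form a new bundle of two edges at $y$ which do not lead to $A_1$, at least one of which leads to $A_3$. If $y$ is tight and $z$ is its neighbour in $A_3$, add $yz$ to $B_x$ for a neighbour $x\in A_1$ of $y$, chosen as follows.
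\begin{itemize}
\item Suppose that $y$ is the only tight neighbour of $z$. The two neighbours of $y$ in $A_1$ are not both adjacent to $z$, since they would then be tips of colour $1$. Let $x$ be one which is not adjacent to $z$.
\item Suppose that $z$ has at least two tight neighbours. By (b), it also has a neighbour in $A_2$ which is not tight. So $z$ has exactly two tight neighbours and no neighbour in $A_1$. Choose different vertices $x$ for these two tight neighbours.
\end{itemize}
In both cases the edges at $z$ lie in three different bundles. Thus the vertices of $A_1$, $A_2$ and $A_3$ have types $(3)$, $(2)$ and $\emptyset$, respectively. Each $B_x$ has at most six edges and, by (a), at most one stub. Every other bundle has at most two edges and at most one stub.

\medskip\noindent\textbf{Degree $d\geq 4$.}
Fix an independent set $I$ of maximum size in $G[V_d]$. For $P\subseteq V_d$, let $E_P$ consist of the edges with both ends in $P$ and the stubs incident with $P$. Call $P$ \emph{good} if $I\subseteq P$ and $E_P$ has a partition into bundles satisfying (i) and (ii), in which the vertices of $I$ have type $\emptyset$ and adjacent vertices of $P$ have different types. The set $I$ is good. Let $P$ be a maximal good set, fix a corresponding partition, and suppose for a contradiction that $U=V_d\setminus P$ is non-empty. Every vertex of $P\setminus I$ has a neighbour in $I$, so the vertices of $P$ of type $\emptyset$ are exactly those of $I$.

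To \emph{add} a non-empty set $T\subseteq U$ means to partition $E_{P\cup T}\setminus E_P$ into new bundles, satisfying (i) and (ii), so that:
\begin{itemize}
\item no new bundle has two edges at the same vertex of $P$, and hence the types in $P$ do not change;
\item every vertex of $T$ differs in type from its neighbours in $P\cup T$.
\end{itemize}
By maximality, no set can be added.

\begin{claim}\label{ClLevel}
No vertex $v\in U$ is incident with a stub. The number $\ell(v)$ of its neighbours in $P$ is $1$, $2$ or $3$, and these neighbours can be denoted $v_1,\ldots,v_{\ell(v)}$ so that their types are the first $\ell(v)$ terms of the sequence $\emptyset,(2),(3)$. If $v,w\in U$ are distinct and non-adjacent, then $v_1\neq w_1$.
\end{claim}

Indeed, let $j=\ell(v)$. We have $j\geq 1$, as $v$ has a neighbour in $I$. When trying to add $\{v\}$, we may group the $j$ edges from $v$ to $P$ arbitrarily, together with one stub if $v$ has any. This gives $p(j)$ possible types, or $p(j+1)$ if there is a stub, and at most $j$ types are forbidden. By~\eqref{EqP}, $v$ has no stub and $j\leq 3$. The $p(j)=j$ possible types are then the first $j$ terms of $\emptyset,(2),(3)$, and all of them must occur on the $j$ neighbours. In particular, $v_1$ is the only neighbour of $v$ in $I$. If $v_1=w_1$ for non-adjacent $v,w$, then $(I\setminus\{v_1\})\cup\{v,w\}$ is an independent set larger than $I$. This proves the claim.

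\medskip
We call $\ell(v)$ the \emph{level} of $v$, and set $Z_v=\{vv_1,\ldots,vv_{\ell(v)}\}$. A vertex $v\in U$ has $d-\ell(v)$ neighbours in $U$. Comparing types shows that $v_i\neq w_k$ whenever $i\neq k$. For $i\in\{2,3\}$, the vertex $v_i$ is incident with at least $i$ edges of $E_P$, so it has at most $d-i$ neighbours in $U$. All bundles constructed below have no stubs and at most $7\leq d+3$ edges. Let $R$ be the vertex set of a component of $G[U]$.

\begin{claim}\label{ClThree}
No vertex of $R$ has level $3$.
\end{claim}

Suppose that $\ell(v)=3$, and let $w\in U$ be a neighbour of $v$. If $w$ is not adjacent to some $v_i$, we add $\{v,w\}$ using the bundles $Z_w\cup\{wv,vv_i\}$ and $Z_v\setminus\{vv_i\}$, which give $v$ type $(2,2)$ and $w$ type $(\ell(w)+1)$. Hence $w$ has level $3$ and $w_3=v_3$. By connectivity, all vertices of $R$ are adjacent to $v_3$. But $|R|\geq d-2$, while $v_3$ has at most $d-3$ neighbours in $U$. This proves the claim.

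\begin{claim}\label{ClOne}
Some vertex of $R$ has level $1$.
\end{claim}

Otherwise all vertices of $R$ have level $2$, and $|R|\geq d-1$. They cannot all have the same neighbour of type $(2)$, so there are adjacent $v,x\in R$ with $v_2\neq x_2$. Let $y\in R$ be another neighbour of $v$. We add $\{v,x,y\}$ as follows.
\begin{itemize}
\item If $xy\in E$, use $Z_v\cup\{vx,vy,xy,xx_2\}$ and $Z_y$. The types of $v,x,y$ are $(4)$, $(3)$, $(2,2)$.
\item If $xy\notin E$ and $x_2\neq y_2$, use $Z_x\cup Z_y\cup\{vx,vy\}$ and $Z_v$. Here $x_1\neq y_1$ by Claim~\ref{ClLevel}. The types are $(2,2)$, $(3)$, $(3)$.
\item If $xy\notin E$ and $x_2=y_2$, then, as $x_1\neq y_1$, we may assume by symmetry that $x_1\neq v_1$. Use $Z_x\cup\{vx,vv_1\}$ and $Z_y\cup\{vy,vv_2\}$. The types are $(2,2)$, $(3)$, $(3)$.
\end{itemize}
This contradiction proves the claim.

\medskip
Fix $v\in R$ of level $1$. We observe that
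\begin{equation}\label{EqLevel}
\text{every neighbour $x\in U$ of $v$ with $x_1\neq v_1$ has level $1$.}
\end{equation}
Otherwise $x$ has level $2$, and the bundle $Z_x\cup\{xv,vv_1\}$ adds $\{v,x\}$ with types $(2)$ and $(3)$.

The vertex $v$ has $d-1\geq 3$ neighbours in $U$. Take three of them, $x,y,z$. Their levels are at most $2$ by Claim~\ref{ClThree}. We shall add $\{v,x,y,z\}$, distinguishing cases by the number of edges among $x,y,z$. Types are listed in the order $v,x,y,z$.

\smallskip\noindent\emph{Case 1: no edges.}
By Claim~\ref{ClLevel}, the vertices $x_1,y_1,z_1$ are distinct, so we may assume that $y_1,z_1\neq v_1$. Then $y$ and $z$ have level $1$ by~\eqref{EqLevel}. Use $Z_x\cup\{xv,vy,yy_1\}$ and $\{zz_1,zv,vv_1\}$. The types are $(2,2)$, $(\ell(x)+1)$, $(2)$, $(2)$.

\smallskip\noindent\emph{Case 2: one edge, say $xy$.}
By Claim~\ref{ClLevel}, $x_1,y_1\neq z_1$. There are three possibilities.
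\begin{itemize}
\item If $z_1=v_1$, then $x$ and $y$ have level $1$ by~\eqref{EqLevel}. Use $Z_z\cup\{zv,vx,xx_1\}$ and $\{vv_1,vy,yx,yy_1\}$. The types are $(2,2)$, $(2)$, $(3)$, $(\ell(z)+1)$.
\item If $z_1\neq v_1$, so that $z$ has level $1$, and one of $x,y$, say $x$, has level $1$, use $\{vx,vy,xy,yy_1\}$ and $\{zz_1,zv,vv_1\}$. The types are $(2,2)$, $(2)$, $(3)$, $(2)$.
\item If $z_1\neq v_1$ and both $x$ and $y$ have level $2$, use $\{vx,vy,xy,xx_2,vv_1,vz,zz_1\}$ and $Z_y$. The types are $(4)$, $(3)$, $(2,2)$, $(2)$.
\end{itemize}

\noindent\emph{Case 3: two edges, say $xy$ and $xz$.}
Use $\{vv_1,vx,vy,vz,xy,xz\}$, $Z_y$ and $Z_z$. Then $v$ has type $(4)$ and $x$ has type $(3)$. Each of the non-adjacent vertices $y,z$ has type $(2)$ if its level is $1$, and type $(2,2)$ if its level is $2$.

\smallskip\noindent\emph{Case 4: three edges.}
Assume that $\ell(z)\leq\ell(y)$. Use $\{vv_1,vx,vy,vz,xy,xz\}$, $Z_y\cup\{yz\}$ and $Z_z$. The types of $v,x,y$ are $(4)$, $(3)$, $(\ell(y)+1,2)$. If $\ell(z)=1$, then $z$ has type $(2)$. If $\ell(z)=2$, then $z$ has type $(2,2)$, while $y$ has type $(3,2)$.

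\smallskip
In each case the set has been added, contrary to the maximality of $P$. Hence $P=V_d$. $\Box$
\end{pf}

Condition (ii) allows us to combine the partitions obtained for different degrees.

\begin{theorem}\label{ThSmall}
Let $G$ be feasible, let $D$ be a positive integer, and let $S=\{v\in V:d(v)\leq D\}$. The edges incident with $S$ can be partitioned into bundles, and the bundles can be coloured with $5D^2$ colours, so that:
\begin{enumerate}
\item[(i)] distinct bundles meeting the same vertex of $S$ have different colours;
\item[(ii)] adjacent vertices of $S$ have different palettes;
\item[(iii)] every bundle contains at most one edge with an end outside $S$.
\end{enumerate}
In particular, $\dal(G)\leq 5\Delta^2$ for every feasible graph of maximum degree $\Delta\geq 1$.
\end{theorem}

\begin{pf}
For $1\leq d\leq D$ let $\mathcal{B}_d$ be a partition given by Lemma~\ref{LemBundles}. An edge joining $V_d$ to $V_{d'}$, where $d,d'\leq D$ are distinct, lies in one bundle of $\mathcal{B}_d$ and one of $\mathcal{B}_{d'}$, and it is the only stub of each. Merge these two bundles. No bundle takes part in two mergers, so we obtain a partition of the edges incident with $S$ into bundles of at most $2D+5$ edges.

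If a bundle of $\mathcal{B}_{d'}$ has an edge at a vertex $v\in V_d$ with $d\neq d'$, then this edge is its stub. It therefore already belongs to the bundle of $\mathcal{B}_d$ involved in the merger. Hence the edges at $v$ are still grouped exactly as in $\mathcal{B}_d$. An edge with an end outside $S$ is the only stub of its bundle, and that bundle is not merged. This gives (iii).

Every bundle shares a vertex of $S$ with at most $2(2D+5)(D-1)<5D^2$ other bundles, so a colouring satisfying (i) can be found greedily. The palette of each $v\in S$ is then its type completed with ones to a partition of $d(v)$, and (ii) follows. $\Box$
\end{pf}

\section{Proof of Theorem~\ref{ThMain}}\label{SecProof}

Let $G=(V,E)$ be feasible, and set
$$D=10^6,\qquad N=5D^2,\qquad M=48N^2.$$
Apply Theorem~\ref{ThSmall}, with colours $1,\ldots,N$, to the set $S$ of vertices of degree at most $D$. If an edge joins $S$ to a vertex $v\notin S$, we say that its bundle is \emph{private} to $v$. By Theorem~\ref{ThSmall}(iii), no other edge of this bundle has an end outside $S$.

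We shall sometimes recolour a whole private bundle, replacing its colour $b$ by a triple with first coordinate $b$. This preserves property (i) of Theorem~\ref{ThSmall}, and hence all palettes in $S$. It therefore affects only the vertex to which the bundle is private.

Divide $V\setminus S$ into three sets:
\begin{align*}
X&=\{v\notin S: d(v)<M \text{ and $v$ has a neighbour in } S\},\\
Y&=\{v\notin S: d(v)\geq M \text{ and $v$ has at least $d(v)/2$ neighbours in } S\},\\
W&=V\setminus(S\cup X\cup Y).
\end{align*}
Let $H$ be obtained from $G-S$ by deleting the edges with both ends in $X$. Every edge at a vertex $v\in W$ either leads to $S$ or belongs to $H$, and $d_H(v)\geq d(v)/2$. Moreover, if $v\in W$ and $d(v)<M$, then $v$ has no neighbour in $S$. We fix the palettes in $W$, $X$ and $Y$, in this order. The symbol $\uplus$ denotes the union of multisets, with multiplicities added.

\begin{claim}\label{ClW}
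The edges of $H$ can be coloured with $N+1,\ldots,N+4$ so that adjacent vertices of $W$ have different palettes, and each of these four colours occurs more than four times at every vertex of $W$.
\end{claim}

\begin{pf}
Decompose $H$ into spanning subgraphs $H_1,H_2$ with $d_{H_i}(v)\geq d_H(v)/2-1$ for all $v$. For this, join an auxiliary vertex to all vertices of odd degree, and distribute the edges alternately along an Euler tour of each component, starting at the auxiliary vertex in the component containing it.

Consider $v\in W$. Write $d=d(v)$ and $h_i=d_{H_i}(v)$, so that $h_i\geq d/4-1$. Let $\Pi(v)$ be the multiset of multiplicities of the colours on the edges from $v$ to $S$. For a pair $t=(t_1,t_2)$ of integers with $0\leq t_i<\lfloor h_i/6\rfloor$, let $\mathcal{F}(v,t)$ be the family of at most nine multisets
$$\Pi(v)\uplus\{y_1,\,h_1-y_1,\,y_2,\,h_2-y_2\},$$
where $y_1,y_2$ are integers with $\big|y_i-(\lfloor h_i/2\rfloor-t_i)\big|\leq 1$. As $\lfloor h_i/6\rfloor\geq d/24-7/6\geq d/25$ and $d>10^6$, there are at least $d^2/625>1600d$ pairs $t$.

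A given multiset belongs to $\mathcal{F}(v,t)$ for at most $144$ pairs $t$. Indeed, $y_1$ and $y_2$ must be among the four elements left after removing $\Pi(v)$, and each $y_i$ leaves at most three values for $t_i$. We can therefore choose pairs $t(v)$ for $v\in W$, one vertex at a time, so that
\begin{equation}\label{EqDisjoint}
\mathcal{F}(u,t(u))\cap\mathcal{F}(v,t(v))=\emptyset\quad\text{for all adjacent } u,v\in W,
\end{equation}
since the earlier neighbours of $v$ exclude at most $9\cdot 144d=1296d$ pairs.

Now apply Theorem~\ref{ThDeg} to $H_i$, for $i=1,2$. For $v\in W$ take
$$a_v^-=\lfloor h_i/2\rfloor-t_i(v)\in[h_i/3,\,h_i/2],\qquad a_v^+=h_i-a_v^-\in[h_i/2,\,2h_i/3],$$
and for the other vertices take $a_v^-=a_v^+=\lfloor d_{H_i}(v)/2\rfloor$. Colour the resulting subgraph with $N+2i-1$, and the rest of $H_i$ with $N+2i$. At $v\in W$, one of these two colours occurs $a_v^--1$, $a_v^-$ or $a_v^-+1$ times, and each of them occurs at least $h_i/3-1>4$ times. Thus the palette of $v$ belongs to $\mathcal{F}(v,t(v))$, and the claim follows from~\eqref{EqDisjoint}. $\Box$
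\end{pf}

The edges incident with $W$ now have their final colours. The only uncoloured edges are those of $G[X]$.

\begin{claim}\label{ClX}
Using at most $NM^3$ new colours, we can colour $G[X]$ and recolour some bundles private to vertices of $X$ so that each vertex of $X$ has a palette different from those of all its neighbours.
\end{claim}

\begin{pf}
The maximum degree of $G[X]$ is less than $M$. Hence there is a map $\kappa\colon X\to\{1,\ldots,M^2\}$ taking different values on any two vertices at distance one or two in $G[X]$. Process the vertices of $X$ in an arbitrary order.

Suppose that the current vertex $v$ has $j$ earlier neighbours in $X$. Choose an edge $e_v$ from $v$ to $S$, and let $b$ be its colour. Let $C_v$ consist of $e_v$ and the $j$ edges from $v$ to its earlier neighbours in $X$. We shall colour $C_v$ with colours of the form $(b,\kappa(v),i)$, where $1\leq i\leq M$, and give the whole bundle containing $e_v$ the new colour of $e_v$.

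By the choice of $\kappa$, these colours occur on no other edge at $v$. Likewise, an edge from $v$ to a later neighbour in $X$ will receive a colour occurring exactly once at $v$, whatever is decided later. The remaining edges at $v$ keep their integer colours. So the final palette of $v$ is $\Pi'(v)\uplus\lambda$, where $\Pi'(v)$ is already known, and $\lambda$ is a partition of $j+1\leq M$ which we can choose freely.

At least $j+1$ partitions of $j+1$ have a part not exceeding $4$. For $j\leq 3$ all partitions qualify, and for $j\geq 4$ there are $p(j)\geq j+1$ partitions with a part equal to $1$; see~\eqref{EqP}. Choose such a $\lambda$ for which the final palette of $v$ differs from those of its $j$ earlier neighbours in $X$.

A neighbour of $v$ outside $X$ with the same degree as $v$ lies in $W$ and has no neighbour in $S$. By Claim~\ref{ClW}, all parts of its palette exceed $4$, so it is distinguished from $v$ as well. $\Box$
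\end{pf}

All edges are now coloured. Any remaining pair of neighbours with equal palettes includes a vertex of $Y$.

\begin{claim}\label{ClY}
Using at most $3N$ new colours, we can recolour some bundles private to vertices of $Y$ so that each vertex of $Y$ has a palette different from those of all its neighbours.
\end{claim}

\begin{pf}
Process the vertices $v\in Y$ one by one. Some colour $b\in\{1,\ldots,N\}$ occurs on $n\geq d(v)/(2N)$ edges from $v$ to $S$, and it occurs on no other edge at $v$. These $n$ edges lie in distinct bundles private to $v$. Recolouring those bundles with $(b,0,1)$, $(b,0,2)$ and $(b,0,3)$, we can replace the part $n$ in the palette of $v$ by any partition of $n$ into at most three parts. No other palette changes. The number of palettes available to $v$ is thus at least
$$\frac16\binom{n+2}{2}>\frac{n^2}{12}\geq\frac{d(v)^2}{48N^2}\geq d(v).$$
We choose one which differs from the current palettes of all neighbours of $v$. This creates no new conflict and removes all conflicts at $v$. $\Box$
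\end{pf}

By Theorem~\ref{ThSmall}(ii) and Claims~\ref{ClW}--\ref{ClY}, the colouring obtained is colour-blind distinguishing. It uses at most
$$N+4+NM^3+3N<10^{94}$$
colours. $\Box$

\end{document}
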